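\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\OL}{\mathcal{O}_{\mathrm{Lip}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{center}
{\Large\bfseries Every hyperbolic attractor occurs in the heat equation\\[2pt]
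with a scalar reaction at a Wentzell boundary}\\[0.15in]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the linear heat equation on the half line, with the boundary condition $\partial_tu=g(u)+b\,\partial_nu$, can have arbitrarily complicated dynamics. For every $b>0$ and every hyperbolic attractor of a diffeomorphism, there is a polynomial $g$ in one variable for which the equation has an attractor that is topologically equivalent to the suspension of the given one. The attractor persists under perturbations of $g$. For $b\le0$ there are no oscillations at all. For large $b$, the result extends to bounded intervals and to fields with degradation. In particular, no Poincar\'e--Bendixson theorem holds, although the equation is scalar and its delayed feedback is linear and monotone. The proof perturbs a linear Hopf point and uses the slowly decaying response of the diffusive field as an addressable memory.
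\end{abstract}

\section{Introduction}\label{s:intro}

We are concerned with the long-time dynamics of a scalar field $u(t,x)$ that obeys
\begin{subequations}\label{e:sys}
\begin{align}
\partial_tu&=\partial_{xx}u-\sigma^2u,\qquad x\in(0,L),\label{e:bulk}\\
u(t,0)&=u^-(t),\\
\tfrac{d}{dt}u^-&=g(u^-)+b\,\partial_nu(t,0).
\end{align}
\end{subequations}
Here $\sigma\ge0$ and $\partial_n=-\partial_x$. The principal case is $\sigma=0$, $L=\infty$. When $L<\infty$ we add the condition $\partial_xu(t,L)=0$. The bulk equation is linear, the flux enters linearly, and the only nonlinearity is one function of one variable.

A positive coefficient $b$ models active sensing of a gradient, as in the description of planarian regeneration in~\cite{SST}. Pelz and Scheel~\cite{PS} proved that such a boundary condition can produce periodic solutions through a Hopf bifurcation. For cubic $g$ they also determined the spectral stability of these solutions and followed them numerically to homoclinic limits. Pelz~\cite{Pelz} treated two coupled boundaries. Both papers attribute the oscillations to the information stored in the field, and both compare~\eqref{e:sys} with delay equations. This raises the question of how much complexity the stored information can produce. We show that it can produce all finite-dimensional hyperbolic dynamics.

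\paragraph{Main result --- assumptions.}
Initial data lie in the space $X$ of functions on $[0,L)$ that are bounded and uniformly continuous together with their derivative, with $u'(L)=0$ if $L<\infty$. For $g\in C^1$, the initial-value problem is a weakly singular Volterra equation for the derivative of $u^-$. It has a unique solution, which exists as long as $u^-$ stays bounded. An \emph{entire solution} is a solution on $t\in\R$ for which $u$ and $\frac{d}{dt}u^-$ are bounded. We give entire solutions the topology of locally uniform convergence in $(t,x)$. Translation in time acts on them as a flow.

\begin{assumption}[Target dynamics]\label{a:hyp}
The map $\psi$ is a $C^1$-diffeomorphism of a closed manifold $\cM$, and $\Lambda\subset\cM$ is a compact invariant hyperbolic set.
\end{assumption}

We call $\Lambda$ an \emph{attractor} if it has a compact neighborhood $V$ with $\psi(V)\subset\operatorname{int}V$ and $\Lambda=\bigcap_{l\ge0}\psi^l(V)$. The \emph{suspension} of $\psi|_\Lambda$ is the translation flow on $\Lambda\times\R$ modulo $(\xi,\theta+1)\sim(\psi\xi,\theta)$. Two flows are \emph{topologically equivalent} if a homeomorphism maps orbits to orbits and preserves their direction.

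\paragraph{Main result --- statement.}

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:hyp} hold, and fix $\sigma\ge0$, $0<L\le\infty$, and $\varepsilon>0$. There is $b_0\ge0$, with $b_0=0$ if $\sigma=0$ and $L=\infty$, such that for every $b>b_0$ there is a polynomial $g$ with
\[
|g(u)+\tfrac12b^2u|\le\varepsilon b^2\qquad\text{for }|u|\le2
\]
and with the following properties.
\begin{itemize}
\item[(i)] Equation~\eqref{e:sys} has a compact invariant set $\cA$ of entire solutions, all with $|u|<2$, on which the flow is topologically equivalent to the suspension of $\psi|_\Lambda$.
\item[(ii)] If $\Lambda$ is an attractor, then $\cA$ is asymptotically stable in the following sense. Every solution whose initial datum is sufficiently close in $X$ to $\{u(0,\cdot):u\in\cA\}$ exists for all $t\ge0$. If $u_n$ are such solutions, $t_n\ge0$, and either $t_n\to\infty$ or the initial distances tend to zero, then a subsequence of $u_n(t_n+\cdot,\cdot)$ converges to an element of $\cA$, locally uniformly in $t\ge0$ and $x$.
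\item[(iii)] Properties (i) and (ii) hold for all $C^1$ nonlinearities sufficiently close to $g$ in $C^1([-2,2])$.
\end{itemize}
\end{theorem}

Taking for $\Lambda$ a solenoid, or a whole torus with a hyperbolic automorphism, we obtain robust chaotic attractors of arbitrarily large dimension. The linear function $g(u)=-\frac12b^2u$ is exactly the Hopf point of~\cite[\S3]{PS}. On the half line without degradation, all these attractors are therefore created by perturbations of that Hopf point that are uniformly small on $[-2,2]$.

\begin{cor}[One equation, many attractors]\label{c:all}
Let $\sigma=0$, $L=\infty$, and $b>0$. Given countably many hyperbolic attractors, there is a single $g\in C^\infty(\R)$ for which~\eqref{e:sys} has an asymptotically stable invariant set equivalent to the suspension of each of them.
\end{cor}

\begin{remark}[The condition on $b$]\label{r:b}
Let $L=\infty$ and $b\le2\sigma$. Then there is no nonconstant periodic solution, for any $g$. Indeed, multiply the boundary condition by $\frac{d}{dt}u^-$ and average over a period. In terms of the Fourier coefficients $\hat u_\omega$ of $u^-$, this gives
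\[
\sum_{\omega>0}\omega\big(\omega-b\Im\sqrt{i\omega+\sigma^2}\big)|\hat u_\omega|^2=0.
\]
Every bracket is positive, because $\omega=2\Re\sqrt{i\omega+\sigma^2}\,\Im\sqrt{i\omega+\sigma^2}$ and $\Re\sqrt{i\omega+\sigma^2}>\sigma$. Thus the range $b>0$ in Theorem~\ref{t:main} is sharp when $\sigma=0$, and a positive $b_0$ is needed when $\sigma>0$.
\end{remark}

\begin{remark}[Phase space and far field]
For $L=\infty$, the map $u\mapsto u(0,\cdot)$ is injective on $\cA$. Indeed, $u(0,x)/x$ is a Laplace transform, in the variables $x^2/4$ and $1/|t|$, of a weighted version of $u^-|_{t<0}$. So $\cA$ can be viewed as a subset of $X$. When $\sigma=0$, convergence in (ii) cannot be uniform in $x$, since a constant added to the initial datum persists at $x=\infty$.
\end{remark}

\paragraph{Lyapunov functions and monotone feedback.}
Scalar parabolic equations on an interval with separated, non-dynamic boundary conditions are gradient-like~\cite{Zel}. On the circle they can oscillate, but they satisfy a Poincar\'e--Bendixson theorem~\cite{FMP}. So do delay equations $\dot v=f(v(t),v(t-1))$ whose dependence on the delayed argument is strictly monotone~\cite{MPS}. For $\sigma=0$ and $L=\infty$, the boundary value $v=u^-$ solves
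\begin{equation}\label{e:delay}
\dot v=g(v)+b\int_0^\infty\frac{v(t)-v(t-s)}{\sqrt{4\pi s^3}}\,ds .
\end{equation}
The feedback from the past is linear and, for $b>0$, negative. One might therefore expect essentially planar dynamics. Theorem~\ref{t:main} shows that this expectation is wrong in every dimension.

\paragraph{Realization results for parabolic equations.}
Complicated dynamics are known for scalar parabolic equations in two or more space dimensions~\cite{Pol,PR,DP}; see~\cite{JR} for a survey. In one space dimension, the closest result that we know of is by Fiedler and Pol\'a\v{c}ik~\cite{FP}, who add a spatially nonlocal term and use $x$-dependent coefficients. These works realize vector fields or their jets on invariant manifolds, and they have spatial coefficients or the shape of the domain at their disposal. Equation~\eqref{e:sys} offers neither. Its linearization at an equilibrium on the half line has at most two eigenvalues, and for $\sigma=0$ there is no spectral gap. We are not aware of an earlier proof of chaos for~\eqref{e:sys}.

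\paragraph{Grazing, memory, and neural networks.}
For $g(u)=-u$ and $b=\sqrt2$, the boundary value can oscillate harmonically with any amplitude. We change $g$ only in two short intervals near $\pm1$, which an oscillation of amplitude close to one grazes at its turning points. Each graze delivers a kick, whose size is a largely arbitrary function of the height of the turning point. A kick changes the amplitude permanently. It also leaves a trace in the field, which decays like $t^{-3/2}$. We use the amplitude as a register and the traces as memory. The trace of one large pair of kicks makes many successive turning heights distinct, so that a fixed $g$ can act differently at each of them. This is enough to run a recurrent neural network.

Several ingredients have precedents. The square-root scaling at grazing is familiar from impact oscillators~\cite{Nor}. Vakulenko~\cite{Vak} used neural networks to embed structurally stable dynamics in dissipative systems. Emulating a network by one node at successive times is the idea of delay-based reservoir computing~\cite{App,SY}, where the schedule is imposed from outside. Our way of reading the memory is an elementary instance of the approximation property of nonlocal operators found in~\cite{DSV}.

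\paragraph{Outline.}
Section~\ref{s:red} reduces~\eqref{e:sys} to a recurrence for the turning points. Section~\ref{s:pass} shows how to prescribe the nonlinearities in this recurrence, and Section~\ref{s:prog} chooses them so that it simulates $\psi$. We prove Theorem~\ref{t:main} in Section~\ref{s:proof} and discuss open problems in Section~\ref{s:disc}. Unless stated otherwise, norms of sequences and functions are supremum norms.

\section{Reduction to the turning points}\label{s:red}

If $u$ solves~\eqref{e:sys} with data $(\sigma,L,b,g)$, then $u(c^2t,cx)$ solves it with data $(c\sigma,L/c,cb,c^2g)$. We therefore fix $b=\sqrt2$. Large $b$ in Theorem~\ref{t:main} then corresponds to small $\sigma+1/L$.

\paragraph{The equation on the boundary.}
A bounded solution of~\eqref{e:bulk} on $t\in\R$ is determined by its boundary values $v$. It is their convolution $\mathcal Pv$ with a nonnegative Poisson kernel of mass at most one. For Lipschitz $v$, its flux is
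\[
\partial_n\mathcal Pv(t,0)=\sigma\tanh(\sigma L)\,v(t)+\int_0^\infty k(s)\,e^{-\sigma^2s}\,\Theta(s/L^2)\big(v(t)-v(t-s)\big)ds,
\]
where
\[
k(s)=(4\pi s^3)^{-1/2},\qquad \Theta(r)=\sum_{j\in\Z}(-1)^j\big(1-2j^2/r\big)e^{-j^2/r},\qquad\Theta(0)=1.
\]
This follows by expanding the symbol $\sqrt{\lambda+\sigma^2}\tanh(L\sqrt{\lambda+\sigma^2})$ in exponentials. For $\sigma=0$ and $L=\infty$ the flux is the integral in~\eqref{e:delay}, which we denote by $D^{1/2}v$. The function $\Theta-1$ is flat at $r=0$, and $\Theta$ and $r\Theta'$ are bounded, by Poisson summation. Hence $\hat k(s)=k(s)(1-e^{-\sigma^2s}\Theta(s/L^2))$ satisfies
\begin{equation}\label{e:khat}
|\hat k(s)|+s|\hat k'(s)|\le Cs^{-3/2}\min\{1,(\sigma+1/L)^2s\}.
\end{equation}
The integral of the right-hand side is $\cO(\sigma+1/L)$.

Let $G_0,G_1\in C_c^\infty(\R)$, to be chosen later. For $m\in\Z$ let $G_m$ be $G_0$ or $G_1$ according to the parity of $m$. With a small parameter $\rho>0$, we take
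\begin{equation}\label{e:g}
g(u)=-u+g_\rho(u)+\tilde g(u),\qquad g_\rho(u)=\sqrt\rho\,G_0\Big(\frac{u-1}{\rho}\Big)-\sqrt\rho\,G_1\Big(\frac{-u-1}{\rho}\Big),
\end{equation}
and we assume throughout that
\begin{equation}\label{e:nu}
\|\tilde g\|_{C^1([-2,2])}+\sigma+1/L<\rho^2 .
\end{equation}
Entire solutions of~\eqref{e:sys} then correspond to bounded Lipschitz solutions of
\begin{equation}\label{e:bi}
\dot v+v-\sqrt2\,D^{1/2}v=F,\qquad F=g_\rho(v)+P[v],
\end{equation}
where
\[
P[v](t)=\tilde g(v(t))+\sqrt2\,\sigma\tanh(\sigma L)\,v(t)-\sqrt2\int_0^\infty\hat k(s)\big(v(t)-v(t-s)\big)ds .
\]

\paragraph{Splitting into oscillation and memory.}
Define
\[
\tau(t)=-\frac{\sqrt2}{\pi}\int_0^\infty e^{-st}\frac{\sqrt s}{1+s^2}\,ds,\qquad\tau_j=\tau(j\pi).
\]
This function is negative and increasing, and
\begin{equation}\label{e:tau}
\tau(0)=-1,\qquad\tau'(t)\le C\min\{t^{-1/2},t^{-5/2}\},\qquad|\tau(t)|\le(2\pi t^3)^{-1/2}.
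\end{equation}
The last inequality is an asymptotic equality as $t\to\infty$. It also gives $\sum_{j\ge1}|\tau_j|<1/5$.

\begin{lemma}[Splitting]\label{l:split}
Let $F\in L^\infty(\R)$, and let $Z$ be a bounded solution of $\dot Z=iZ+2(1-i)F$. Then
\begin{equation}\label{e:split}
v(t)=\Re Z(t)+\int_{-\infty}^t\tau(t-s)F(s)\,ds
\end{equation}
is bounded and Lipschitz, and $\dot v+v-\sqrt2D^{1/2}v=F$.
\end{lemma}

\begin{proof}
The function $(\lambda+1-\sqrt{2\lambda})^{-1}$ has simple poles at $\pm i$ with residues $1\mp i$. Its imaginary part at $\lambda=-s+i0$ is $\sqrt{2s}/(1+s^2)$. Its inverse Laplace transform is therefore $\Re(2(1-i)e^{it})+\tau(t)$. This proves the claim when $F$ and $Z$ vanish for very negative $t$.

In general, replace $F$ on $t<-n$ by a function that equals $\Re(\alpha_ne^{it})$ on $[-n-2\pi,-n]$ and vanishes earlier. Choose $\alpha_n$ so that this forcing steers $Z$ from $0$ to $Z(-n)$. The $\alpha_n$ are bounded. Since $\tau,\tau'\in L^1$, the resulting functions $v_n$ and $\dot v_n=-\Im Z_n+F_n+\tau'*F_n$ are uniformly bounded, and they converge to $v$ and $\dot v$ uniformly on compact sets. We may thus pass to the limit in the equation.
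\end{proof}

\paragraph{Half-turns.}
We look for solutions with $Z=(1+\rho a)e^{i\theta}$. We use $\theta$ as the independent variable and write $F\,dt=\rho\varphi\,d\theta$. The equation for $Z$ and formula~\eqref{e:split} become
\begin{gather}
\frac{da}{d\theta}=2(\cos\theta-\sin\theta)\varphi,\qquad
\frac{dt}{d\theta}=1+\frac{2\rho(\cos\theta+\sin\theta)\varphi}{1+\rho a},\label{e:polar}\\
v=(1+\rho a)\cos\theta+\rho\int_{-\infty}^\theta\tau\big(t(\theta)-t(\theta')\big)\varphi(\theta')\,d\theta',\label{e:v}
\end{gather}
and the remaining condition in~\eqref{e:bi} is
\begin{equation}\label{e:phi}
\varphi=\rho^{-1}\frac{dt}{d\theta}\,\big(g_\rho(v)+P[v]\big).
\end{equation}
The $m$th \emph{half-turn} is the range $\theta=m\pi+\vartheta$, $|\vartheta|\le\pi/2$. Its \emph{window} is the part $|\vartheta|\le S\sqrt\rho$, where $S$ is fixed below. Let $a_m$ be the value of $a$ at the end of the half-turn, and write
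\[
(-1)^m\varphi(m\pi+\vartheta)=\begin{cases}\rho^{-1/2}f_m(\vartheta/\sqrt\rho)&\text{in the window,}\\ \rho^{1/2}o_m(\vartheta)&\text{outside.}\end{cases}
\]
We call $U=(a_m,f_m,o_m)_{m\in\Z}$ the \emph{state}, with $f_m,o_m\in L^\infty$, and we set
\[
\cB=\{\|U\|\le R_*\},\qquad R_*=4+\max\{\|G_0\|,\|G_1\|\}.
\]
Any $U\in\cB$ defines $a$, $dt/d\theta$, and $v$ through~\eqref{e:polar} and~\eqref{e:v}, where $a$ starts from $a_{m-1}$ on the $m$th half-turn. The state is a \emph{solution} if $a$ ends at $a_m$ on each half-turn and~\eqref{e:phi} holds. By Lemma~\ref{l:split}, it then gives an entire solution of~\eqref{e:sys}. We define the \emph{kicks} and the \emph{incoming heights} as the linear functionals
\begin{equation}\label{e:kx}
\kappa_m=\int_{-S}^Sf_m(s)\,ds,\qquad x_m=a_{m-1}+\sum_{j\ge1}(-1)^j\tau_j\kappa_{m-j}.
\end{equation}

The motion in a window will be governed by
\begin{equation}\label{e:loc}
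w'=-s+G(w),\qquad w=x-s^2/2\quad\text{for }s\ll0 .
\end{equation}
For $s\gg0$ we have $w=h(x)-s^2/2$, where $h(x)=x+\int G(w)\,ds$. We call $h$ the \emph{passage map} of $G$. For $G=G_m$ we denote it by $h_m$, and we write $f_m^0(x)=G_m(w(\cdot\,;x))$.

We now fix $S$. For $U\in\cB$ and small $\rho$, the integral of $|\varphi|$ over a half-turn is at most $(2S+1)R_*$. Thus $a$ and the integral in~\eqref{e:v} are bounded by $C_0(1+S)R_*$, with an absolute constant $C_0\ge2$. Outside the window, $1-\cos\vartheta\ge\vartheta^2/3$ gives
\begin{equation}\label{e:S}
\rho^{-1}\big((-1)^mv-1\big)\le-S^2/3+2C_0(1+S)R_*.
\end{equation}
We take $S$ so large that the right-hand side lies strictly below the supports of $G_0$ and $G_1$. Then $g_\rho(v)=0$ outside the windows. Since $|x_m|\le(1+2S)R_*$, the same choice ensures that $f^0_m(x_m)$ is supported in $[-S,S]$, so that its integral there is $h_m(x_m)-x_m$.

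\begin{prop}[Reduced system]\label{p:red}
For small $\rho$, a state $U\in\cB$ is a solution if and only if
\begin{equation}\label{e:red}
f_m=f_m^0(x_m)+E^f_m(U),\qquad o_m=E^o_m(U),\qquad a_m=a_{m-1}+2\kappa_m+E^a_m(U),
\end{equation}
where $E=(E^f,E^o,E^a)$ has supremum and Lipschitz constant at most $C\rho^{1/4}$ on $\cB$. The constant $C$ does not depend on $\rho$.

Moreover, add to $F$ in~\eqref{e:bi} a term $F_0(t)$ with $\|F_0\|\le\rho^2$. Suppose that a solution of the form~\eqref{e:split} has completed all half-turns before the $m$th, with state bounded by $R_*$. Then it completes the $m$th half-turn with $\|f_m\|,\|o_m\|\le R_*$, and~\eqref{e:red} holds at the index $m$ with errors bounded by $C\rho^{1/4}$.
\end{prop}

\begin{proof}
We write $\OL(\delta)$ for a function of $U\in\cB$ whose supremum and Lipschitz constant are at most $C\delta$, uniformly in $\theta$. Since $|\varphi|\le\rho^{-1/2}\|U\|$, we have $dt/d\theta=1+\OL(\sqrt\rho)$, and therefore
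\[
t(\theta)-t(\theta')=(\theta-\theta')\big(1+\OL(\sqrt\rho)\big).
\]
By~\eqref{e:tau}, $t\tau'(t)\le C(1+t)^{-3/2}$. Replacing the kernel in~\eqref{e:v} by $\tau(\theta-\theta')$ thus changes the integral by $\OL(\sqrt\rho)$. In particular, $v=\cos\theta+\OL(\rho)$. The same argument, with~\eqref{e:khat} and~\eqref{e:nu}, gives $P[v]=\OL(\rho^2)$.

Let $\theta=m\pi+\sqrt\rho\,s$ with $|s|\le S$. We split the integral of $\tau(\theta-\theta')\varphi(\theta')$ into three parts. The complement of the windows contributes $\OL(\sqrt\rho)$. On the window with index $m-j$, $j\geq1$, the kernel is $\tau_j+\cO(\sqrt\rho\,j^{-5/2})$. On the current window it is $-1+\cO(\rho^{1/4})$. In addition,
\[
a=a_{m-1}+2\int_{-S}^sf_m+\OL(\sqrt\rho),\qquad\rho^{-1}(\cos\vartheta-1)=-s^2/2+\cO(\rho).
\]
Adding these terms, we find
\[
\rho^{-1}\big((-1)^mv-1\big)=x_m-s^2/2+\int_{-S}^sf_m+\OL(\rho^{1/4}).
\]
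Since $G_m\in C^2$, equation~\eqref{e:phi} in the window reads
\begin{equation}\label{e:volt}
f_m(s)=G_m\Big(x_m-s^2/2+\int_{-S}^sf_m\Big)+\epsilon_m(s),\qquad\epsilon_m=\OL(\rho^{1/4}).
\end{equation}
For given $(x_m,\epsilon_m)$, this Volterra equation has a unique solution. By Gronwall's lemma, its first two derivatives with respect to $(x_m,\epsilon_m)$ are bounded. For $\epsilon_m=0$ the solution is $f^0_m(x_m)$. Hence~\eqref{e:volt} is equivalent to the first equation in~\eqref{e:red}, with $E^f=\OL(\rho^{1/4})$.

Outside the window, $g_\rho(v)=0$, so that~\eqref{e:phi} reads $o_m=(-1)^m\rho^{-3/2}\frac{dt}{d\theta}P[v]=\OL(\sqrt\rho)$. The third equation in~\eqref{e:red} is the integral of~\eqref{e:polar} over the half-turn.

For the last claim, note that $|F|\le\sqrt\rho\,(R_*-4)+C\rho^2$ as long as $|v|\le2$. For a further time $2\pi$ we therefore have $|Z|=1+\cO(\sqrt\rho)$, $|v|\le1+\cO(\sqrt\rho)$, and $\dot\theta=1+\cO(\sqrt\rho)$. So the half-turn is completed, and $\|f_m\|\le R_*$. As long as $g_\rho(v)$ has vanished outside the window, we have $|o_m|\le C\sqrt\rho$, and then~\eqref{e:S} keeps $v$ at a positive distance from the support of $g_\rho$ there. By continuity of $v$, this remains true on the whole half-turn. The estimates above involve only the past, and $F_0$ changes the errors by $\cO(\sqrt\rho)$.
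\end{proof}

Without the errors, \eqref{e:red} is the recurrence $\kappa_m=h_m(x_m)-x_m$, $a_m=a_{m-1}+2\kappa_m$. If we also ignore the small coefficients $\tau_j$, it becomes $x_{m+1}=2h_m(x_m)-x_m$. This map need not be monotone, although $h_m$ is. The factor $2$ is the first sign that the dynamics are not planar.

\section{Prescribing the passage maps}\label{s:pass}

Near finitely many points, a passage map can be prescribed freely as long as it is increasing. We need linear behavior and one particular nonlinear function,
\[
\chi(x)=1+2\sqrt{2+x},\qquad|x|\le1.
\]

\begin{prop}[Passage maps]\label{p:pass}
Let $x_1<\dots<x_J$, $y_1<\dots<y_J$, and $R,\varepsilon_1>0$. For each $j$, let $\cN_j$ be either a linear function $c_jx$ with $c_j>-1$ on $I_j=[-R,R]$, or the function $\chi$ on $I_j=[-1,1]$. For every sufficiently small $\mu>0$ there is $G\in C_c^\infty(\R)$ whose passage map satisfies
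\[
h(x_j+\mu x)=y_j+\mu\big(x+\cN_j(x)+d_j(x)\big),\qquad\|d_j\|_{C^1(I_j)}\le\varepsilon_1 .
\]
\end{prop}

\begin{proof}
We first work with step functions $G$ that vanish near $-\infty$. Between jumps, solutions of~\eqref{e:loc} are parabolas, along which the \emph{height} $w+q^2/2$, $q=|w'|$, is constant. The height equals $x$ on the first arc, $\max w$ on the uppermost arc, and $h(x)$ on the last arc. Crossing a jump $\Delta=G(w+)-G(w-)$ in either direction changes the speed from $q$ to $q+\Delta$. We only use crossings at which both speeds are positive. The new height is then a smooth function of the old one, with derivative $(q+\Delta)/q>0$.

\emph{Values and slopes.} Set $\beta_j=1+c_j$ if $\cN_j$ is linear, and $\beta_j=1$ otherwise. We arrange $h(x_j)=y_j$ and $h'(x_j)=\beta_j$ by induction on $j$. Suppose that this has been done up to $j-1$, with all jumps below the maximum $w_*$ of the trajectory through $x_{j-1}$. For $j=1$, take $G=0$ and $w_*=-\infty$.

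Follow the trajectory with incoming height $x_j$ forward, and the trajectory with outgoing height $y_j$ backward. By monotonicity, both branches cross all jumps and reach heights above $w_*$. Choose $w_1>w_*$ below both heights, and let $q^+$ and $q^-$ be the speeds of the rising and the falling branch at $w_1$. A new jump $\Delta_1$ at $w_1$ changes their speeds just above $w_1$ to $q^++\Delta_1$ and $q^--\Delta_1$. Denote the corresponding heights by $H^\pm$. Let $\beta(\Delta_1)$ be the product of the speed ratios at all crossings on the two branches. For $\Delta_1=\Delta_*:=(q^--q^+)/2$ the branches join, so that $h(x_j)=y_j$ and $h'(x_j)=\beta(\Delta_*)$. If this slope is $\beta_j$, we are done.

Otherwise, take $\Delta_1$ close to $\Delta_*$ such that $H^--H^+$ has the sign of $\beta_j-\beta(\Delta_*)$. There is then a unique $w_2<\min H^\pm$ with
\[
\frac{H^--w_2}{H^+-w_2}=\Big(\frac{\beta_j}{\beta(\Delta_1)}\Big)^2,
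\]
and $w_2>w_1$ if $\Delta_1$ is close enough to $\Delta_*$. Join the branches by a second jump at $w_2$, in the same way as before. This multiplies the slope by the ratio of the two speeds just below $w_2$, which is $\beta_j/\beta(\Delta_1)$. The new jumps lie above $w_*$ and do not affect the earlier trajectories or their neighbors. This completes the induction. We set $G=0$ well above the last maximum. For linear $\cN_j$, Taylor's formula now gives $d_j=\cO(\mu)$ in $C^1$.

\emph{The nonlinear points.} Let $\cN_j=\chi$, and let $H$ be the maximum of the trajectory through $x_j$. The trajectory through $x_j+\mu x$ has maximum $H+\beta\mu x+\cO(\mu^2)$ for some $\beta>0$. Since $\beta_j=1$, the outgoing height depends on the height of the uppermost arc with derivative $1/\beta$ at $H$. Put $\delta=\sqrt{\beta\mu}$, and add $\delta/\sqrt2$ to $G$ on $(H-2\delta^2,H+4\delta^2)$.

A trajectory of height $H+\delta^2x$, with $x$ close to $[-1,1]$, meets the lower end of this interval with speed $\delta\sqrt2\sqrt{2+x}$. It turns at $H-2\delta^2+\delta^2(\sqrt{2+x}+\frac12)^2<H+4\delta^2$. It leaves the interval with speed $\delta\sqrt2(\sqrt{2+x}+1)$, that is, with height $H+\delta^2(x+\chi(x))$. This gives the claimed expansion.

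The trajectories with larger index cross this bump transversally. There we can use $w$ as the independent variable,
\begin{equation}\label{e:trans}
\frac{ds}{dw}=\frac1{G(w)-s}.
\end{equation}
The bump has size $\cO(\delta)$ and width $\cO(\delta^2)$. It therefore changes the transition maps of~\eqref{e:trans} by $\cO(\delta^3)=\cO(\mu^{3/2})$ in $C^1$, and it changes the other defects $d_{j'}$ by $\cO(\sqrt\mu)$ in $C^1$.

\emph{Smoothing.} Fix a small $\mu$ and mollify $G$. All trajectories under consideration cross the jumps transversally and turn away from them. Near a jump, the mollified function lies between the two one-sided values, so the denominator in~\eqref{e:trans} stays away from zero. Hence the passage maps converge in $C^1$ on the intervals $x_j+\mu I_j$ as the width of the mollifier tends to zero.
\end{proof}

\section{Programming the recurrence}\label{s:prog}

We extend $\chi$ to a smooth function on $\R$ with compact support. We study the recurrence
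\begin{equation}\label{e:model}
\begin{gathered}
x_m=a_{m-1}+\Phi_m,\qquad\Phi_m=\sum_{j\ge1}(-1)^j\tau_j\kappa_{m-j},\\
\kappa_m=\cN_m(x_m)+e_m,\qquad a_m=a_{m-1}+2\kappa_m+e_m',
\end{gathered}
\end{equation}
where the functions $\cN_m$ have period $T$ in $m$, and $e=(e_m,e'_m)$ is a given bounded sequence of errors. The $l$th \emph{period} consists of the indices $lT\le m<(l+1)T$. Solutions are defined on $\Z$ or on a half line $m\le m_1$. We fix an embedding $\cM\subset\R^d$.

\begin{prop}[Simulation of $\psi$]\label{p:prog}
There are an even $T$, functions $\cN_m$ that are either linear with slope larger than $-1$ or equal to $\chi$, a linear map that assigns a point $z_l\in\R^d$ to the kicks of the $l$th period, a compact set $Q\subset\R^d$, and constants $r,e_0,R,C_*>0$ such that the following holds whenever $\|e\|\le e_0$.
\begin{itemize}
\item[(a)] Every bounded solution satisfies $|a_m|,|\kappa_m|,|x_m|\le R$. If $m$ lies in the $l$th period, $\cN_m=\chi$, and $z_{l-1}\in Q$, then $|x_m|\le1$.
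\item[(b)] For each $\xi\in\Lambda$ there is exactly one bounded solution on $\Z$ with $|z_l-\psi^l\xi|\le r$ for all $l$. It satisfies $z_l\in Q$, and it depends on $e$ with Lipschitz constant $C_*$. Two different orbits in $\Lambda$ do not stay within distance $2r$ of each other.
\item[(c)] If $\Lambda$ is an attractor, then $z_{l-1}\in Q$ implies $z_l\in Q$ for bounded solutions. Every bounded solution on $\Z$ with all $z_l\in Q$ is one of those in (b).
\end{itemize}
\end{prop}

\paragraph{Reading the memory.}
We begin with a linear problem. At $N$ indices in each period, called \emph{neurons}, we discard the equation for $\kappa_m$ and prescribe the kicks as inputs $\eta_l\in\R^N$. Let $X_l\in\R^N$ be the values of $x_m$ at these indices.

\begin{lemma}[Addressable memory]\label{l:mem}
For every $N\times N$ matrix $B$ and every $\delta_1>0$, there are an even $T$, positions of the neurons, and linear functions $\cN_m$ with slope larger than $-1$ at all other indices, such that every bounded solution satisfies
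\[
|X_l-B\eta_{l-1}|\le\delta_1\|\eta\|+C_T\|e\|,\qquad\|(a,\kappa,x)\|\le C_T(\|\eta\|+\|e\|).
\]
For bounded $\eta$ and $e$ there is exactly one bounded solution on $\Z$.
\end{lemma}

\begin{proof}
\emph{The schedule.} Fix numbers $0<s_1^1<s_1^2<s_1^3<s_2^1<\dots<s_N^3<1$, and let $\cS$ be the set of their integer translates. For $t\in\R$ put $m(t)=2\lfloor tT/2\rfloor$, and define
\[
\gamma=(2\pi)^{-1/2}(\pi T)^{-3/2},\qquad Y(t)=\sum_{s\in\cS,\ s<t}(t-s)^{-3/2}\kappa_{m(s)} .
\]

Let $\cS_i=\cS\cap(-\infty,s_i^1]$. The sequences $((t-s)^{-3/2})_{s\in\cS_i}$, with $t\in(s_i^1,s_i^2)$, span a dense subspace of $\ell^1(\cS_i)$. Otherwise there would be a bounded sequence $\beta\ne0$ with $\sum_s\beta_s(t-s)^{-3/2}=0$ for these $t$. This sum is analytic to the right of the largest $s$ with $\beta_s\ne0$, so it would vanish there. But it is unbounded as $t$ decreases to that point.

Consequently, given $\delta_2>0$, there are finitely many \emph{reading times} $t_{ik}\in(s_i^1,s_i^2)$ and real numbers $\alpha_{ik}$, independent of $T$, such that
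\begin{equation}\label{e:runge}
\Big|Y(s_i^1)+\sum_k\alpha_{ik}Y(t_{ik})-Y(s_i^2)-\sum_{j=1}^NB_{ij}\kappa_{m(s_j^3-1)}\Big|\le\delta_2M,
\end{equation}
where $M=\sup_{s\in\cS}|\kappa_{m(s)}|$. For large even $T$ we choose the slopes in the period $l=0$ as follows, and we repeat them periodically.
\begin{itemize}
\item \emph{Erase.} At $m(s_i^1)$ the slope is $-1/2$.
\item \emph{Read.} Choose $m\in\{m(t_{ik}),m(t_{ik})+1\}$ and $c\ge0$ with $4c(-1)^m=\alpha_{ik}$. The slope at $m$ is $-c/(1+(2-\tau_1)c)$, and the slope at $m+1$ is $c$.
\item \emph{Amplify.} At $m(s_i^2)$ the slope is $1/(2\gamma)$.
\item \emph{Write.} The $i$th neuron sits at $m(s_i^3)$.
\end{itemize}
All other slopes are zero. Every slope is at least $-1/2$.

\emph{The estimate.} Consider a bounded solution, and let $M'$ be the supremum of the kicks at the reading indices. All suprema are taken over the domain of the solution. The $\cO$- and $o$-terms below refer to $T\to\infty$ with the reading times and the $\alpha_{ik}$ fixed. We write $\doteq$ for equality up to $C_T\|e\|$.

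By~\eqref{e:tau}, $\tau_j=-\gamma(j/T)^{-3/2}(1+o(1))$ as $j\to\infty$. The kicks at indices of slope zero are bounded by $\|e\|$. Hence, at an index $m$ attached to a time $t$ of the schedule,
\begin{equation}\label{e:field}
\Phi_m\doteq-(-1)^m\gamma\,\big(Y(t)+o(1)M+\cO(M')\big).
\end{equation}
At the second index of a reading pair, \eqref{e:field} holds for $\Phi^*_{m+1}=\Phi_{m+1}+\tau_1\kappa_m$ in place of $\Phi_{m+1}$.

We follow the register $a$ through the steps for the $i$th neuron. Between steps it changes by at most $C_T\|e\|$. Erasing gives $a_m\doteq-\Phi_m$. At a reading pair, $x_{m+1}\doteq a_{m-1}+(2-\tau_1)\kappa_m+\Phi_{m+1}^*$, and so
\[
\kappa_m+\kappa_{m+1}\doteq\big(1+(2-\tau_1)c\big)\kappa_m+c\,(a_{m-1}+\Phi^*_{m+1})\doteq c\,(\Phi^*_{m+1}-\Phi_m).
\]
By~\eqref{e:field}, the pair adds $\gamma(\alpha_{ik}Y(t_{ik})+o(1)M+\cO(M'))$ to the register. Between erasing and amplifying, both $a$ and the reading kicks are therefore bounded by $\cO(\gamma)(M+M')+C_T\|e\|$. This holds in every period, so $M'\le\cO(\gamma)M+C_T\|e\|$ for large $T$. At the amplifying index we obtain
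\[
x_m\doteq\gamma\Big(Y(s_i^1)+\sum_k\alpha_{ik}Y(t_{ik})-Y(s_i^2)+o(1)M\Big),\qquad a_m\doteq a_{m-1}+x_m/\gamma .
\]
By~\eqref{e:runge} and periodicity, the register after amplification in the $l$th period differs from $(B\eta_{l-1})_i$ by at most $(\delta_2+o(1))M+C_T\|e\|$. By~\eqref{e:field}, the same is true of $X_{l,i}$.

It remains to bound $M$. Up to $o(1)M+C_T\|e\|$, the amplifying kick is half of this register value. Writing adds $2\eta_{l,i}$ to the register, and the next erasing kick removes the result. Thus
\[
M\le C_B\|\eta\|+(\delta_2+o(1))M+C_T\|e\|,
\]
where $C_B$ depends only on $B$. Both estimates of the lemma follow by choosing $\delta_2$ small and then $T$ large.

Uniqueness follows from the second estimate. If the inputs vanish for very negative indices, the recurrence defines a solution that vanishes there too, and the estimate on half lines shows that it is bounded. For general inputs we truncate the past and take a pointwise limit along a subsequence, using $\sum|\tau_j|<\infty$.
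\end{proof}

\paragraph{Proof of Proposition~\ref{p:prog}.}
\emph{Shadowing.} Let $\Pi$ be the nearest-point projection onto $\cM$, and choose $\Psi\in C^1(\R^d,\R^d)$ with $\Psi=\psi\circ\Pi$ near $\cM$. If $\Lambda$ is an attractor, let $Q$ be the part of a thin closed tubular neighborhood of $\cM$ that lies over $V$. Then $\Psi(Q)\subset\operatorname{int}Q$. Otherwise let $Q$ be any compact neighborhood of $\Lambda$ in $\R^d$. Let $\mathbb B\supset Q$ be a closed ball.

For $\xi\in\Lambda$, consider the operator on $\ell^\infty(\Z,\R^d)$ given by
\[
(\mathcal L_\xi\zeta)_l=\zeta_l-D\Psi(\psi^{l-1}\xi)\zeta_{l-1}.
\]
The derivative $D\Psi$ is hyperbolic on the tangent spaces of $\cM$ along $\Lambda$ and vanishes on the normal spaces. Summing geometric series in the stable and unstable directions shows that $\mathcal L_\xi$ is invertible, with $\|\mathcal L_\xi^{-1}\|\le K$ uniformly in $\xi$. Choose $r$ so that, for $\xi\in\Lambda$ and $|z-\xi|\le2r$, we have $z\in Q$ and $|D\Psi(z)-D\Psi(\xi)|\le1/(4K)$. The difference $\zeta$ of two orbits within distance $2r$ then satisfies $\|\zeta\|\le\|\zeta\|/4$, so it vanishes.

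Let $0<\varepsilon_0\le\min\{r/(2K),1/(4K)\}$. Suppose that a map $\mathcal E$, defined on sequences in $\mathbb B$, has supremum and Lipschitz constant at most $\varepsilon_0$. Then
\begin{equation}\label{e:z}
z_l=\Psi(z_{l-1})+\mathcal E_l(z)
\end{equation}
has exactly one solution within distance $r$ of the orbit of $\xi$. Indeed, after applying $\mathcal L_\xi^{-1}$, this is a fixed-point equation for a contraction with constant $1/2$ on the ball of radius $r$.

If $\Lambda$ is an attractor, we decrease $\varepsilon_0$ to obtain two more properties. First, $\varepsilon_0$-pseudo-orbits of $\Psi$ cannot leave $Q$. Second, every bi-infinite $\varepsilon_0$-pseudo-orbit in $Q$ stays within distance $r$ of an orbit in $\Lambda$. To see the latter, note that by compactness such pseudo-orbits lie in any given neighborhood of $\Lambda$ when $\varepsilon_0$ is small. Their projections are pseudo-orbits of $\psi$. The shadowing lemma~\cite[\S18.1]{KH} states that sufficiently accurate pseudo-orbits near a hyperbolic set stay within any prescribed distance of a true orbit. That orbit remains in $V$ and hence lies in $\Lambda$.

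\emph{A network.} Consider the functions $z\mapsto\chi(w\cdot z)$, where $|w\cdot z|\le1/2$ on $\mathbb B$. Their closed span in $C^1(\mathbb B)$ contains the derivatives with respect to $w$ at $w=0$, which are $\chi^{(|\alpha|)}(0)z^\alpha$. No derivative of $\chi$ vanishes at $0$. So the closed span contains all polynomials and equals $C^1(\mathbb B)$; this argument is standard~\cite{Pin}. We thus find $N$ and matrices $W$ and $A$ such that $|Wz|_\infty\le1/2$ on $\mathbb B$, and such that $A\chi(Wz)-\Psi(z)$ has supremum and Lipschitz constant at most $\varepsilon_0/2$ on $\mathbb B$. Here $\chi$ acts on each component.

\emph{Closing the loop.} Apply Lemma~\ref{l:mem} with $B=WA$. Put $\cN_m=\chi$ at the neurons, and set $z_l=A\eta_l$. Every bounded solution of~\eqref{e:model} has $\|\eta\|\le\|\chi\|+e_0$. Hence
\begin{equation}\label{e:X}
|X_l-Wz_{l-1}|\le C(\delta_1+C_Te_0).
\end{equation}
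Here and below, $C$ depends only on $W$, $A$, and $\chi$. We will choose $\delta_1$ small, which fixes $T$, and then $e_0$ small. Then (a) follows from~\eqref{e:X} and Lemma~\ref{l:mem}. Also, $|z_l-\Psi(z_{l-1})|\le\varepsilon_0$ whenever $z_{l-1}\in\mathbb B$, which gives (c).

For solutions on $\Z$, Lemma~\ref{l:mem} gives $X_l=Wz_{l-1}+(\mathcal R\eta+\mathcal Ce)_l$, with linear operators of norm $\|\mathcal R\|\le\delta_1$ and $\|\mathcal C\|\le C_T$. Thus~\eqref{e:model} is equivalent to
\[
\eta_l=\chi\big(Wz_{l-1}+(\mathcal R\eta+\mathcal Ce)_l\big)+e^\chi_l,\qquad z_l=A\eta_l,
\]
where $e^\chi_l$ collects the errors $e_m$ at the neurons. For given $z$ and $e$, the first equation is a contraction in $\eta$. Its solution is Lipschitz in $(z,e)$, with Lipschitz constant at most $C$ in $z$. Since $\chi\in C^2$, the difference $\eta_l-\chi(Wz_{l-1})$ has supremum and Lipschitz constant in $z$ at most $C(\delta_1+C_Te_0)$. The second equation therefore has the form~\eqref{e:z}, with $\mathcal E$ Lipschitz in $e$. This proves (b).\qed

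\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We take $T$, $\cN_m$, and the constants from Proposition~\ref{p:prog}. There are only two passage maps, but we need $T$ different functions $\cN_m$. We obtain them by placing the $T$ turning points at different heights.

\paragraph{A clock.}
Define $T$-periodic sequences by
\[
\kappa^0_0=1,\qquad\kappa^0_1=-1,\qquad a^0_0=2,
\]
with all other entries in the period equal to zero. Then $a^0_m=a^0_{m-1}+2\kappa^0_m$. Let $x^0_m$ be given by~\eqref{e:kx}, and put $y^0_m=x^0_m+\kappa^0_m$. Since $T$ is even, we have for $1\le m\le T$
\[
x^0_m=a^0_{m-1}-(-1)^mp_m,\qquad p_m=\sum_{l\ge0}\big(|\tau_{m+lT}|+|\tau_{m-1+lT}|\big),
\]
where the term $\tau_0$ is omitted when $m=1$. The numbers $p_m$ lie in $(0,1/5)$ and decrease strictly for $2\le m\le T$.

For even $m$, the heights $x^0_m=-p_m$ are distinct, and the largest is $x^0_T$. It receives the kick $+1$, and the others receive no kick. For odd $m\ge3$, the heights $x^0_m=y^0_m=p_m$ are distinct and smaller than $1$, whereas $x^0_1>2$ and $y_1^0>1$. For each parity, $y^0_m$ is thus a strictly increasing function of $x^0_m$.

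\paragraph{Choice of the nonlinearity.}
Let $I_m=[-1,1]$ if $\cN_m=\chi$, and $I_m=[-R,R]$ otherwise. Set $\varepsilon_1=\min\{e_0/4,1/(4C_*)\}$. Apply Proposition~\ref{p:pass} to the even and to the odd heights, with a common $\mu$ such that $\mu R\le1/2$ and $\mu e_0\le1$. This defines $G_0$ and $G_1$, hence $R_*$ and $S$. The parameter $\rho$ is chosen last. We consider any $g$ of the form~\eqref{e:g} that satisfies~\eqref{e:nu}.

For a state $U\in\cB$, write
\[
(a,\kappa,x)=(a^0,\kappa^0,x^0)+\mu(\hat a,\hat\kappa,\hat x),
\]
and let $z_l$ be computed from $\hat\kappa$. We call $U$ \emph{admissible} if $\hat x_m\in I_m$ and $z_l\in Q$ for all $m$ and $l$. Integrating the first equation in~\eqref{e:red}, we see that for an admissible solution the hatted variables solve~\eqref{e:model} with
\begin{equation}\label{e:err}
e_m=d_m+\mu^{-1}\int_{-S}^SE^f_m\,ds,\qquad e'_m=\mu^{-1}E^a_m .
\end{equation}
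Here $d_m=d_m(\hat x_m)$ is the defect from Proposition~\ref{p:pass}, and $E=E(U)$. For small $\rho$ we have $\|e\|\le e_0/2$.

\paragraph{Existence and uniqueness.}
Fix $\xi\in\Lambda$. We now treat the sequences $(d,E)$ as unknowns, in the ball of radius $e_0$ for the norm
\[
\|d\|+(2S+1)\mu^{-1}\|E\|.
\]
Define $e$ by~\eqref{e:err}, so that $\|e\|\le e_0$. Let $(\hat a,\hat\kappa,\hat x)$ be the solution from Proposition~\ref{p:prog}(b). Define a state $U$ by
\[
a_m=a^0_m+\mu\hat a_m,\qquad f_m=f^0_m(x^0_m+\mu\hat x_m)+E^f_m,\qquad o_m=E^o_m.
\]
Then $U\in\cB$ and $\hat x_m\in I_m$. The state $U$ is Lipschitz in $(d,E)$, with a constant independent of $\rho$. Consider the map
\[
(d,E)\longmapsto\big((d_m(\hat x_m))_m,\ E(U)\big).
\]
Its first component has size at most $e_0/4$ and Lipschitz constant at most $1/4$. The size and the Lipschitz constant of its second component are $\cO(\rho^{1/4})$. For small $\rho$, it is therefore a contraction of the ball.

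At the fixed point, $\int f_m=\kappa^0_m+\mu\hat\kappa_m$, so that $U$ is an admissible solution of~\eqref{e:red}. Conversely, every admissible solution with $|z_l-\psi^l\xi|\le r$ for all $l$ yields a fixed point. Hence there is exactly one such solution. Let $u_\xi$ be the corresponding entire solution of~\eqref{e:sys}, and let $t_\xi(\theta)$ be its time at the angle $\theta$. Let $\cA$ be the set of all time translates of the $u_\xi$. They satisfy $|u|\le1+\cO(\rho)$. If $\Lambda$ is an attractor, then by Proposition~\ref{p:prog}(c) every admissible solution belongs to $\cA$.

\paragraph{Topological equivalence.}
We use the following compactness property. For admissible solutions, $v$ and $Z$ are uniformly bounded and Lipschitz. So every sequence with $\theta(0)$ bounded has a subsequence along which they converge locally uniformly. Since $\hat k$ and $\tau$ are integrable, $F$ converges too, and the limit satisfies~\eqref{e:bi} and~\eqref{e:split}. The states converge at each index, as do $x_m$ and $z_l$. The limit is therefore an admissible solution. The fields $\mathcal Pv$ also converge locally uniformly.

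Define $\mathcal H:\Lambda\times\R\to\cA$ by
\[
\mathcal H(\xi,\theta)=u_\xi(t_\xi(\theta)+\cdot,\cdot).
\]
Compactness and the uniqueness just proved show that $\mathcal H$ is continuous. Uniqueness also gives $\mathcal H(\xi,\theta+T\pi)=\mathcal H(\psi\xi,\theta)$. So $\mathcal H$ descends to a continuous map from the suspension, with period $T\pi$, onto $\cA$.

This map is injective. Indeed, $v$ determines $F$ through~\eqref{e:bi}, then $\Re Z$ through~\eqref{e:split}, and then $\Im Z=2F-\frac{d}{dt}\Re Z$. Thus it determines $\theta$ modulo $2\pi$ and the values of $a$. Since $a_m>1$ exactly when $T$ divides $m$, it determines $\theta$ modulo $T\pi$. Finally, it determines the sequence $z_l$, and hence $\xi$ by Proposition~\ref{p:prog}(b).

The suspension is compact, so we have a homeomorphism. It maps orbits to orbits and preserves their direction, because $t_\xi$ is increasing. This proves (i).

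\paragraph{Stability.}
Let $\Lambda$ be an attractor, let $u_*\in\cA$, and let $u$ be the solution with initial datum $u_*(0,\cdot)+w_0$, where $\|w_0\|_X$ is small. Fix a smooth function $\zeta$ with $\zeta(0)=1$ and $\zeta=0$ on $(-\infty,-1]$. Set
\[
v=u^-\quad\text{for }t\ge0,\qquad v=u_*^-+w_0(0)\zeta\quad\text{for }t\le0 .
\]
For $t>0$, the difference $w=u-\mathcal Pv$ solves~\eqref{e:bulk} with $w(t,0)=0$ and $\|w(0,\cdot)\|_X\le C\|w_0\|_X$. Comparison with the functions $\pm Cx\|w_0\|_X$ gives $|\partial_nw(t,0)|\le C\|w_0\|_X$. By odd reflection, $\partial_nw(t,0)\to0$ and $w\to0$ locally uniformly as $t\to\infty$, uniformly for bounded $w_0$. Thus $v$ solves~\eqref{e:bi} with an additional forcing $F_0$ that satisfies
\[
F_0=0\ \text{ for }t<-1,\qquad\|F_0\|\le C\|w_0\|_X,\qquad F_0(t)\to0\ \text{ as }t\to\infty .
\]
On $[-1,0]$, this forcing is the residual caused by the term $w_0(0)\zeta$. We take $w_0$ so small that $\|F_0\|\le\rho^2$. Continue the function $Z$ of $u_*$ beyond $t=-1$ by its differential equation, with the forcing $F$ that belongs to $v$. By Lemma~\ref{l:split} and uniqueness for the linear Volterra equation, $v$ is given by~\eqref{e:split}.

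We show by induction that $v$ exists globally and has an admissible state. Suppose that this is true before the index $m$, and that the errors~\eqref{e:err} are at most $e_0$ there. This holds for very negative $m$, where $v=u_*^-$. The height $\hat x_m$ depends only on earlier indices. Extending the solution of~\eqref{e:model} by one step with zero error, we obtain $\hat x_m\in I_m$ from Proposition~\ref{p:prog}(a). By Proposition~\ref{p:red}, the $m$th half-turn is completed, and the errors~\eqref{e:err} at this index are at most $e_0$ for small $\rho$. Proposition~\ref{p:prog}(a) then gives $|a_m|\le3$. If a period has ended, Proposition~\ref{p:prog}(c) gives $z_l\in Q$. This completes the induction.

Now let $u_n$ and $t_n$ be as in (ii). The translated forcings $F_{0,n}(t_n+\cdot)$ tend to zero locally uniformly on $\R$, and the translated remainders $w_n$ tend to zero locally uniformly on $t\ge0$. We reduce the angle at time $t_n$ modulo $T\pi$. By the compactness argument above, a subsequence of $v_n(t_n+\cdot)$ converges to an admissible solution without additional forcing. That solution belongs to $\cA$, which proves (ii).

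\paragraph{Conclusion.}
Take $\rho$ so small that also $\|g_\rho\|+\rho^2\le\varepsilon$. By the Weierstrass theorem, we can choose $\tilde g$ with $\|\tilde g\|_{C^1([-2,2])}<\rho^2/2$ so that $g$ is a polynomial. Condition~\eqref{e:nu} then holds whenever $\sigma+1/L<\rho^2/2$, and it is open in $\tilde g$. This gives (iii). Undoing the scaling from Section~\ref{s:red} proves the theorem, with
\[
b_0=2\sqrt2\,(\sigma+1/L)/\rho^2 .\tag*{\qed}
\]

\begin{proof}[Proof of Corollary~\ref{c:all}]
Let $g_j$ be the polynomial for the $j$th attractor. Only its values on $[-2,2]$ matter. Constants solve the bulk equation and have zero flux. So it suffices to choose a smooth $g$ with $g(u)=g_j(u-5j)$ for $|u-5j|\le2$.
\end{proof}

\section{Discussion}\label{s:disc}

\paragraph{Nonlinearities of low degree.}
Our polynomials have very large degree, and the structure of the attractor lives on very small scales. We do not know whether the cubic nonlinearity of~\cite{PS} produces chaos. The passage maps use steep increasing parts of $g$, so the proof also says nothing about decreasing $g$. Any theorem that restricts the dynamics for all $b>0$ must use some such property of $g$.

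\paragraph{The threshold with degradation.}
For $\sigma>0$ on the half line, oscillations are impossible when $b\le2\sigma$, by Remark~\ref{r:b}, and Hopf bifurcations occur when $b>2\sigma$~\cite{PS}. Our constant $b_0$ depends on $\Lambda$, because the memory must last for $T$ half-turns. It is natural to ask whether every $b>2\sigma$ suffices. A proof along our lines would need a version of Lemma~\ref{l:mem} for exponentially decaying kernels.

\paragraph{Two boundaries.}
Reflection at $x=L$ turns our solutions into symmetric solutions of the problem with two identical dynamic boundaries studied in~\cite{Pelz}. That problem therefore also contains all hyperbolic sets. Theorem~\ref{t:main} gives stability within the symmetric subspace only.

\paragraph{Nonhyperbolic dynamics.}
Hyperbolicity enters only through shadowing. The network in Section~\ref{s:prog} approximates any $C^1$ map of a ball, up to a small memory term. Turning this into an exact statement for nonhyperbolic sets would require an invariant manifold that carries the variables $z_l$. For $\sigma=0$ and $L=\infty$, the algebraic decay of the memory prevents the usual construction of such a manifold.

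\end{document}
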